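# Cycle expansions for multiple Perron–Frobenius operators without uniform hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cycle expansion of a sum or integral of Perron–Frobenius operators is shown to converge exponentially when the maps are hyperbolic only on average. No individual map has to be chaotic. The maps may be dissipative or non-invertible, the dimension is arbitrary, and no mixing is assumed. The only change to the usual expansion is that cycles with an ill-conditioned orbit Jacobian are omitted. Without a cutoff the radius of convergence can be zero.

## 1. General introduction

Periodic orbit theory obtains the averages of a chaotic map from the leading zero of a determinant or zeta function. The power series of that function is the cycle expansion [2]. It is useful because it converges beyond the leading zero.

A multiple Perron–Frobenius (PF) operator is an average

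$$L(y,x)=\int\mu(d\omega)\,\delta\big(y-f_\omega(x)\big),\tag{1}$$

where $\mu$ is a probability measure. It describes maps chosen independently at every step, and we write $\mathsf E$ for the average over these choices. For an $N$-sum, $\mu$ consists of $N$ atoms with amplitudes $A_1,\dots,A_N>0$.

A *cycle* of length $n$ is a word $\omega_1\dots\omega_n$ together with points $x_i=f_{\omega_i}(x_{i-1})$, $i\in\mathbb Z/n$. Put $J_i=Df_{\omega_i}(x_{i-1})$ and $M=J_n\cdots J_1$. Formally,

$$\operatorname{Tr}L^n=\mathsf E\sum_{\text{cycles}}\frac1{|\det(1-M)|}.\tag{2}$$

Dabaghian [1] factorized the corresponding zeta function over aperiodic words, computed its expansion through $z^3$, and found that the coefficients have a universal form in $N$. That work requires every $f_\omega$ to be fully chaotic and gives no convergence estimate. Here we drop the requirement and prove exponential convergence, for finite sums and for integrals.

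## 2. Generalizations

Ruelle [3] constructed determinants for sums and integrals of expanding maps. Kitaev [4] did so for hyperbolic maps with common cones. In both settings all compositions are uniformly hyperbolic.

Less is known otherwise. In one dimension, the sharp determinants of Baladi and Ruelle [5] need no expansion but count fixed points with signs, and Suzuki and Takahasi [6] proved equidistribution of random cycles for nonuniformly expanding Markov maps. Nakano and Suzuki [7] continue sample-wise zeta functions under assumed trace bounds, which they verify for uniformly expanding families. Liao and Tong [8] continue the unweighted zeta function of the sufficiently hyperbolic cycles of one surface diffeomorphism.

For conservative maps that expand only on average, DeWitt and Dolgopyat proved exponential mixing on surfaces [9], and an essential spectral gap in any dimension under coexpansion [10]. Ben Ovadia [11] treats dissipative maps under a different expansion hypothesis. Dolgopyat, Fayad and Okunev [12] study periodically repeated random words. To our knowledge, no convergent cycle expansion has been available for such systems.

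**Hypotheses.** Let $U\subset\mathbb R^d$ be bounded and open. The maps $f_\omega:U\to U$ are $C^2$, measurable in $\omega$, and have uniformly bounded first and second derivatives. The closure $X$ of $\bigcup_\omega f_\omega(U)$ lies in $U$. Fix $0\le u\le d$, and for each $x$ a nonempty set $\mathcal C(x)$ of $u$-dimensional linear subspaces ("planes").

**(H1)** There is $\varepsilon_*>0$ such that $Df_\omega(x)E\in\mathcal C(y)$ whenever $E\in\mathcal C(x)$ and $|y-f_\omega(x)|\le\varepsilon_*$.

**(H2)** There are $s>0$, $\theta<1$ and $C$ such that, for all $n$, $x$ and $E\in\mathcal C(x)$, the derivative $M$ of a random $n$-fold composition at $x$ satisfies

$$\mathsf E\Big[\|(M|_E)^{-1}\|^s+\|M|_{\mathbb R^d/E}\|^s\Big]\le C\theta^n.\tag{3}$$

Here $M|_{\mathbb R^d/E}$ is the induced map into $\mathbb R^d/ME$, and a term is absent if its space is trivial. By Jensen's inequality we may take $s\le1/2$. Related conditions appear in [9,13].

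Local diffeomorphisms of a closed manifold are covered if (3) holds for all tangent $u$-planes. Embed the manifold, let $\pi$ be the projection of a thin tubular neighborhood $U$ onto it, and use the maps $f_\omega\circ\pi$. Take for $\mathcal C(x)$ the planes on which $|D\pi(x)v|\ge|v|/2$. This changes (3) by a constant and leaves the cycles and their weights unchanged.

**The cutoff.** Cycles are the zeros of $F_i(x)=x_i-f_{\omega_i}(x_{i-1})$. The orbit Jacobian $H=DF$ satisfies

$$(HY)_i=Y_i-J_iY_{i-1},\qquad \det H=\det(1-M).\tag{4}$$

The second identity is Hill's formula; see [14] for its use in periodic orbit theory. For a block matrix $G$ put

$$\|G\|_\kappa=\max_i\sum_j e^{\kappa\,d(i,j)}|G_{ij}|,\tag{5}$$

where $d(i,j)$ is the cyclic distance. This norm is submultiplicative.

Call a cycle of length $n$ **admitted** if $H$ is invertible and $\|H^{-1}\|_0\le e^{\delta n}$. The test uses only the cycle itself and does not depend on its starting point. It differs from stability ordering [15], which discards the very unstable cycles. Define

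$$T_n[\Phi]=\mathsf E\sum_{\text{admitted}}\frac{\Phi(x_0)}{|\det(1-M)|},\qquad T_n=T_n[1],\qquad D(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}T_n\Big).\tag{6}$$

Let $D(z,\beta)$ be the same series with the factor $\exp(\beta\sum_i\Phi(x_i))$ inserted in the weight of each cycle. For an $N$-sum define also

$$\zeta^{-1}(z)=\prod_{p\text{ prime, admitted}}(1-t_pz^{n_p}),\qquad t_p=\frac{A_p}{|\Lambda_p|}.\tag{7}$$

Prime cycles are those that are not repeats, taken up to rotation. The length of $p$ is $n_p$, the product of its amplitudes is $A_p$, and $\Lambda_p$ is the product of the eigenvalues of $M$ of modulus greater than one.

**Theorem.** *Assume (H1) and (H2), and put $c=s/6$. There are $\delta_0>0$ and numbers $\lambda_1=1,\lambda_2,\dots,\lambda_r$ of modulus one such that the following holds for each $0<\delta\le\delta_0$.*

*(a) $T_n=\sum_a\lambda_a^n+O(e^{-c\delta n})$, and*

$$D(z)=e^{g(z)}\prod_{a=1}^r(1-\lambda_az),$$

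*with $g$ holomorphic near the disc $|z|\le e^{c\delta}$. In particular, the $n$-th coefficient of $D$ is $O(e^{-c\delta n})$. The $\lambda_a$ are the resonances of $L$ on the unit circle, with multiplicity, in the sense of (12) below.*

*(b) For an $N$-sum with $N\ge2$, the function $\zeta^{-1}$ has the same form, with another $g$.*

*(c) If $r=1$, let $\nu$ be the common limit of $L^n\psi$ for smooth probability densities $\psi$ supported near $X$. For Lipschitz $\Phi$,*

$$T_n[\Phi]=\int\Phi\,d\nu+O(e^{-c\delta n}),\qquad \int\Phi\,d\nu=\frac{\partial_\beta D}{\partial_zD}\Big|_{z=1,\ \beta=0}.$$

*Truncating both series in the quotient at order $z^n$ causes an error $O(e^{-c\delta n})$.*

## 3. Double PF operator

Consider first the torus maps

$$f_1(x,y)=(x+2y',\,y'),\quad y'=y-\varepsilon\sin2\pi x,\qquad f_2(x,y)=(x,\,y+2x),$$

with $A_1=A_2=1/2$. The first is a weakly kicked standard map and the second is an integrable shear.

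For area-preserving surface maps and $u=1$, both norms in (3) equal $1/|Mv|$, where $v$ is a unit vector in $E$. Suppose that for some $n_0$ one has $\mathsf E\log|Mv|\ge\mathrm{const}>0$ for all unit vectors $v$. This is the *expansion on average* of [9]. A Taylor expansion in $s$ gives $\mathsf E|Mv|^{-s}\le\mathrm{const}<1$ at time $n_0$ for small $s$, and iteration gives (3).

For $\varepsilon=0$, expansion on average follows from Furstenberg's theorem [9, §1.2]. The condition is $C^1$-open, so it persists for small $\varepsilon$.

By [9, Corollary 1.2], every expanding on average tuple of $C^2$ area-preserving diffeomorphisms of a closed connected surface, chosen with equal probabilities, is exponentially mixing for area. Hence $r=1$ and $\nu$ is the area. For every such tuple, the Theorem therefore gives $T_n=1+O(e^{-c\delta n})$, and for $N\ge 2$ the only zero of $\zeta^{-1}$ in $|z|\le e^{c\delta}$ is a simple zero at $1$.

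The uncut series (2) behaves very differently. The map $f_2$ has circles of fixed points, and removing degenerate cycles is not enough. For small $\varepsilon>0$ the origin is an elliptic fixed point of $f_1$, with rotation angle $\alpha$ given by $\cos\alpha=1-2\pi\varepsilon$. Its $n$-th repeat contributes

$$\frac{2^{-n}}{4\sin^2(n\alpha/2)}.$$

For a residual set of $\varepsilon$, the number $\alpha/2\pi$ is irrational and $|\sin(n\alpha/2)|<e^{-n^2}$ infinitely often. All terms of (2) are positive, so the uncut determinant then has zero radius of convergence.

The cutoff preserves the structure found in [1]. Grouping (7) by aperiodic words $w$, taken up to rotation, gives

$$\zeta^{-1}=\prod_w\Big(1-\sum_{k\ge1}c^w_kz^{k|w|}\Big)=1-(c_1^1+c_1^2)z-(c_1^{12}-c_1^1c_1^2+c_2^1+c_2^2)z^2-\cdots.\tag{8}$$

Here $c_1^w$ is the fundamental term and $c_2^w,c_3^w,\dots$ are the curvatures of the composition $f_w$, formed from admitted cycles. For any $N$, the coefficient of $z^n$ is the sum of $\prod_w(-c^w_{k_w})$ over finite sets of distinct words and integers $k_w\ge1$ with $\sum k_w|w|=n$. For matrices this factorization is Amitsur's formula [16]. Part (b) says that these coefficients decay exponentially, although a single factor in (8) need not converge.

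## 4. Chains with jumps

The proof compares exact orbits with orbits that make a few small jumps. We use the Green-function approach to shadowing (see [17]) and keep track of Jacobians.

Decrease $\varepsilon_*$ below $\operatorname{dist}(X,\partial U)$. All jumps, smoothing radii and distances of initial points from $X$ will be less than a fixed small multiple of $\varepsilon_*$. By (H1), every ball of this size near $X$ carries one plane that belongs to $\mathcal C(y)$ for all its points $y$. Fix a piecewise constant choice of such planes, and fix $\kappa>0$ with $\theta e^{2\kappa s}<1$.

A *closed chain* is a solution of $F_i(x)=\xi_i$, $i\in\mathbb Z/n$. The $\xi_i$ are its jumps.

An *open chain* $x_0,\dots,x_n$ satisfies these equations for $1\le i\le n$, together with two boundary equations

$$F_0=Qx_0=\xi_0,\qquad F_{n+1}=Px_n=\xi_{n+1}.$$

Here $Q$ is the orthogonal projection onto $E_0^\perp$ for a plane $E_0\in\mathcal C(x_0)$, and $P:\mathbb R^d\to\mathbb R^u$ has orthonormal rows. For open chains we use $d(i,j)=|i-j|$ in (5). Eliminating $x_1,\dots,x_n$ shows that $|\det H|$ is the Jacobian of $x_0\mapsto(Qx_0,Px_n)$ at fixed jumps.

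In both cases write $G=H^{-1}$, and call the chain *$K$-regular* if $\|G\|_\kappa\le K$.

**Lemma 1.** *Let $K\ge1$. Let $\xi'$ differ from $\xi$ only in a set $I$ of jumps, by at most $h$ in each. Suppose $C_0nK^2h\le1$, with $C_0$ a large constant. Then there is an injection $x\mapsto x'$ from the $K$-regular solutions of $F=\xi$ to the $2K$-regular solutions of $F=\xi'$, such that*

$$|x_i'-x_i|\le2Kh\,e^{-\kappa d(i,I)},\qquad \Big|\log\Big|\frac{\det H(x')}{\det H(x)}\Big|\Big|\le CnK^2h.$$

*The same holds with $\kappa$ replaced by $0$.*

*Proof.* Solve $\dot x=G(x)(\xi'-\xi)$, so that $F(x(t))=\xi+t(\xi'-\xi)$. While $\|G\|_\kappa\le2K$, each point moves by at most $2Kh$, and $H$ changes by at most $CKh$ in the norm (5). The Neumann series then gives $\|G\|_\kappa\le K/(1-CK^2h)<2K$. So the solution exists up to $t=1$ and obeys the displacement bound.

The vector field is $C^1$, so its flow is injective. Finally, $\frac d{dt}\log|\det H|=\operatorname{tr}(G\dot H)=O(nK^2h)$. ∎

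Along a stretch of a chain, transport the initial plane by $E_i=J_iE_{i-1}$. Call the stretch *$R$-tempered* if, for all $i<j$ in it, both norms in (3) for the matrix $J_j\cdots J_{i+1}$ and the plane $E_i$ are at most $Re^{-2\kappa(j-i)}$.

Suppose the stretch has length at most $n$, is generated forward with independent letters, and contains at most one jump. By (H1), $E_i\in\mathcal C(x_i)$ throughout. Splitting a product at the jump shows that (3) still holds, with a larger constant. Markov's inequality, summed over $i<j$, gives

$$\operatorname{Prob}(\text{not $R$-tempered})\le CnR^{-s}.\tag{9}$$

**Lemma 2.** *Let $R\ge1$.*

*(i) An $R$-tempered open chain with $\|(P|_{E_n})^{-1}\|\le R$ satisfies*

$$|G_{ij}|\le CR^3e^{-2\kappa|i-j|},\tag{10}$$

*and so is $CR^3$-regular.*

*(ii) Let $m=\lfloor n/8\rfloor\ge1$. A closed chain whose $n$ windows of length $2m$ are all $R$-tempered is $CR^3$-regular, provided $R^3e^{-\kappa m}$ is below a small constant.*

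*Proof.* (i) Write $Y_i=p_i+q_i$ with $p_i\in E_i$ and $q_i\perp E_i$. In these components

$$J_i=\begin{pmatrix}B_i&W_i\\0&V_i\end{pmatrix},$$

and $HY=v$ has the unique solution

$$q_0=v_0,\qquad q_i=V_iq_{i-1}+v_i^\perp,$$

$$p_n=(P|_{E_n})^{-1}(v_{n+1}-Pq_n),\qquad p_{i-1}=B_i^{-1}(p_i-W_iq_{i-1}-v_i^{\parallel}).$$

For a unit source in row $j$, we have $q_i=0$ for $i<j$ and $|q_i|\le Re^{-2\kappa(i-j)}$ for $i\ge j$. The backward recursion then gives

$$|p_i|\le CR^3\sum_{k\ge\max(i,j)}e^{-2\kappa(k-i)}e^{-2\kappa(k-j)}.$$

This proves (10).

(ii) For a source in row $j$, solve the open problem on the window $[j-m,j+m]$, with $P$ the orthogonal projection onto its final plane. Extend the solution by zero. These solutions form the columns of a matrix $G_0$ with $\|G_0\|_\kappa\le CR^3$.

We have $HG_0=1+\mathcal E$, where column $j$ of $\mathcal E$ is supported in rows $j-m$ and $j+m+1$. By (10), $\|\mathcal E\|_\kappa\le CR^3e^{-\kappa m}\le1/2$. Hence $G=G_0(1+\mathcal E)^{-1}$ has the required bound. ∎

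Let $k_\rho(x)=\rho^{-d}k(x/\rho)$, where $k$ is a smooth probability density supported in the unit ball. Let $S_\rho$ be convolution with $k_\rho$, and let $\tau_v$ be translation of measures by $v$. We write $\langle\phi,\psi\rangle=\int\phi\,d\psi$. The next lemma says that a single jump has little effect on the final distribution.

**Lemma 3.** *Put $\sigma=s/12$. For $a\ge1$, $b\ge0$, $|\phi|\le1$ and $\psi=k_\rho(\cdot-x)$ with $x$ near $X$,*

$$|\langle\phi,L^b(\tau_v-1)L^a\psi\rangle|\le C(a+b)|v|^\sigma\Big(1+e^{-\kappa b}\operatorname{Lip}\phi+\frac{e^{-\kappa a}}\rho\Big).\tag{11}$$

*Proof.* By linearity, and since constants cancel, assume $0\le\phi\le1$. Put $n=a+b$ and $K=|v|^{-1/4}$. We may assume $C_0nK^2|v|\le1$ and $2K|v|e^{-\kappa a}\le\rho$, since otherwise (11) is trivial.

Use one plane $E_0$ for the ball of radius $2\rho$ about $x$. Choose $P=(\Gamma\Gamma^T)^{-1/2}\Gamma$, where $\Gamma$ is an independent standard Gaussian $u\times d$ matrix. The least singular value of a square Gaussian matrix is below $t$ with probability $O(t)$. Hence, for every plane $E$,

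$$\operatorname{Prob}\big(\|(P|_E)^{-1}\|>R\big)\le CR^{-1/2}.$$

Let $\mathcal J(v)=\langle\phi,L^b\tau_vL^a\psi\rangle$. This is the mean of $\phi(x_n)$ over paths with a jump $v$ at time $a$. By (9) and Lemma 2(i), the paths that are not $K$-regular have probability at most $CnK^{-s/3}=Cn|v|^\sigma$. By the area formula, the others contribute

$$\mathsf E\int d\xi_0\,d\xi_{n+1}\sum_{K\text{-regular solutions}}\frac{\psi(x_0)\phi(x_n)}{|\det H|},$$

where $\mathsf E$ includes the average over $P$.

Remove the jump by Lemma 1. The weight $1/|\det H|$ changes by a factor $1+O(n|v|^{1/2})$, and

$$\psi(x_0)\phi(x_n)\le\psi(x_0')\phi(x_n')+C|v|^{3/4}\Big(e^{-\kappa b}\operatorname{Lip}\phi\;\psi(x_0')+e^{-\kappa a}\rho^{-d-1}\mathbf 1_{|x_0'-x|\le2\rho}\Big).$$

Injectivity and a second use of the area formula bound $\mathcal J(v)-\mathcal J(0)$ by the right side of (11). Inserting the jump instead of removing it gives the opposite inequality. ∎

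## 5. Powers of the operator

We need an expansion of $L^n$ of the kind known in the conservative case [9,10]. We derive it from Lemma 3, using an operator renewal equation in the style of [18]. Lipschitz norms include the supremum norm.

**Proposition.** *There is $\gamma>0$ such that, for Lipschitz $\phi$ and Lipschitz $\psi$ supported in a fixed small neighborhood of $X$,*

$$\langle\phi,L^n\psi\rangle=\sum_{a=1}^r\lambda_a^n\langle\phi,\nu_a\rangle\langle e_a,\psi\rangle+O\big(e^{-\gamma n}\|\phi\|_{\rm Lip}\|\psi\|_{\rm Lip}\big).\tag{12}$$

*Here $|\lambda_a|=1$, $\lambda_1=1$, the $\nu_a$ are finite complex measures on $X$, and the $e_a$ are bounded functions. Among the indices with a given value of $\lambda_a$, the $\nu_a$ are linearly independent, and so are the $e_a$.*

*Proof.* Take $\|\phi\|_{\rm Lip},\|\psi\|_{\rm Lip}\le1$. Measures carry the total variation norm, in which $\|L\|=1$. For a large integer $\ell_0$ put

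$$\ell_i=2^i\ell_0,\qquad h_i=e^{-\kappa\ell_i},\qquad S=S_{h_0},$$

$$\Delta_0=S^2,\qquad\Delta_1=S_{h_1}-S^2,\qquad\Delta_i=S_{h_i}-S_{h_{i-1}}\quad(i\ge2).$$

Then $\|\Delta_i\|\le2$, and $\sum_i\Delta_i=1$ when tested against continuous functions. We call $i$ the *level*.

*Step 1: a gain at a peak.* Put $c_1=\sigma\kappa/3$. If $i\ge1$ and $j,k\le i$, then

$$\|\Delta_kL^{\ell_i}\Delta_iL^{\ell_j}\Delta_j\|\le e^{-c_1\ell_i}.\tag{13}$$

Indeed, $\Delta_i$ is a difference of averages of $\tau_v-1$ with $|v|\le2e^{-\kappa\ell_i/2}$. The factor $\Delta_j$ produces superpositions of bumps of radius at least $e^{-\kappa\ell_j}$. The adjoint of $\Delta_k$ turns a function bounded by one into a function with Lipschitz constant at most $Ce^{\kappa\ell_i}$. So (11) gives the bound $C\ell_ie^{-\sigma\kappa\ell_i/2}$, which implies (13) for large $\ell_0$.

The same proof applies if an outer $\Delta_0$ is replaced by $S$. It also applies if $\Delta_kL^{\ell_i}$ is replaced by the functional $\langle\phi,L^t\,\cdot\,\rangle$ with $0\le t<\ell_i$. Finally, $\|\Delta_i\psi\|\le Ch_{i-1}\le e^{-c_1\ell_i}$ for $i\ge1$.

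*Step 2: the expansion.* In $\langle\phi,L^n\psi\rangle$, insert $\sum_i\Delta_i$ at time zero. In the term of level $i$, run the dynamics for time $\ell_i$, insert the sum again, and continue. Stop when the remaining time $t$ is less than the current $\ell_i$. The terms are

$$\langle\phi,L^t\Delta_{i_k}L^{\ell_{i_{k-1}}}\Delta_{i_{k-1}}\cdots L^{\ell_{i_1}}\Delta_{i_1}\psi\rangle,\qquad0\le t<\ell_{i_k}.$$

Cut each term in the middle of every factor $\Delta_0=S\cdot S$. Each piece contains a string of nonzero levels, possibly empty, and is bounded on either side by $S$, $\phi$ or $\psi$.

Consider a piece with string $i_1,\dots,i_k$. Call a position a *peak* if no neighbor in the string has a higher level. Every position is joined to a peak by a strictly increasing run. Since the $\ell_i$ double, the positions joined to a peak of level $i$, including the peak, have total length at most $3\ell_i$. So the peaks carry at least a third of $\sum_m\ell_{i_m}$.

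The peaks in one residue class of positions modulo 3 then carry at least a ninth of this sum. Their triples in (13) do not overlap. By Step 1, the piece has norm at most

$$C\,2^k\exp\Big(-\frac{c_1}9\sum_m\ell_{i_m}\Big).\tag{14}$$

Choose $\ell_0$ so large that $\sum_{i\ge1}2\ell_ie^{-c_1\ell_i/18}<1$. Weight each piece by $z^{\text{duration}}$. By (14), the sum over all pieces of each type converges in norm for $|z|\le e^{c_1/18}$. The factor $\ell_i$ in the last condition accounts for the sum over $t$.

*Step 3: resummation.* The pieces lying between two consecutive levels $0$ sum to

$$\mathcal R(z)=\sum_{k\ge0}\ \sum_{i_1,\dots,i_k\ge1}z^{\ell_0+\ell_{i_1}+\dots+\ell_{i_k}}\,SL^{\ell_{i_k}}\Delta_{i_k}\cdots L^{\ell_{i_1}}\Delta_{i_1}L^{\ell_0}S.$$

For small $z$,

$$\sum_nz^n\langle\phi,L^n\psi\rangle=\mathcal A(z;\phi,\psi)+\mathcal B(z;\phi)\,(1-\mathcal R(z))^{-1}\,\mathcal I(z;\psi).\tag{15}$$

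Here $\mathcal A$ collects the terms without level $0$, while $\mathcal I$ and $\mathcal B$ collect the initial and final pieces. All four functions are holomorphic for $|z|<e^{c_1/18}$.

On measures supported in a fixed small compact neighborhood of $X$, the operator $S$ is compact. Hence $\mathcal R(z)$ is compact, and $\mathcal R(0)=0$. By the analytic Fredholm theorem, $(1-\mathcal R)^{-1}$ is meromorphic in this disc, with principal parts of finite rank. So is (15), regarded as a bounded bilinear form in $(\phi,\psi)$.

The bound $|\langle\phi,L^n\psi\rangle|\le\|\phi\|_\infty\|\psi\|_1$ excludes poles in $|z|<1$ and makes the poles on $|z|=1$ simple. Cauchy's formula on a slightly larger circle gives a finite sum $\sum_\lambda\lambda^n\Pi_\lambda(\phi,\psi)$ and an exponentially small remainder.

Each $\Pi_\lambda$ is the Cesàro limit of $\lambda^{-n}\langle\phi,L^n\psi\rangle$, so it too is bounded by $\|\phi\|_\infty\|\psi\|_1$. Writing it as a minimal sum of rank-one forms gives (12). Taking $\phi=1$ shows that $\lambda=1$ occurs. ∎

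## 6. Triple smoothing of the trace

Put $h=e^{-\eta n}$ with $\eta=\gamma/(12(d+1))$, and let $K=e^{\delta n}$ with $\delta\le\min(\eta/3,\kappa/10)$. Throughout this section $n$ is large.

Split $n=n_1+n_2+n_3$ with $n_i\ge\lfloor n/3\rfloor$, and let $\mathcal K_i$ be the kernel of $S_hL^{n_i}S_h$. Since $\|k_h\|_{\rm Lip}\le Ch^{-d-1}$, formula (12) gives, for $x$ and $y$ within $h$ of $X$,

$$\mathcal K_i(y,x)=\sum_a\lambda_a^{n_i}(S_h\nu_a)(y)\,\langle e_a,k_h(\cdot-x)\rangle+O(e^{-\gamma n/6}).\tag{16}$$

The kernel vanishes for all other $y$. We compute the smoothed trace

$$Z_n=\int\mathcal K_3(y_0,y_2)\,\mathcal K_2(y_2,y_1)\,\mathcal K_1(y_1,y_0)\,dy_0\,dy_1\,dy_2$$

in two ways.

**In terms of resonances.** Put $\Theta_{ab}=\langle e_a,S_h^2\nu_b\rangle$. Fix $\phi$, and fix a density of the form $\psi=S_\rho\psi_0$. For $0\le j,k<r$, Lemma 3 gives

$$\langle\phi,L^{n+k}S_h^2L^{n+j}\psi\rangle=\langle\phi,L^{2n+j+k}\psi\rangle+O(nh^\sigma).$$

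Apply (12) to both sides, with one factor $S_h$ attached to each power on the left. This yields

$$\sum_{a,b}\lambda_a^{n+k}\lambda_b^{n+j}\langle\phi,\nu_a\rangle(\Theta_{ab}-\delta_{ab})\langle e_b,\psi\rangle=O(nh^\sigma+e^{-\gamma n/6}).$$

The Vandermonde systems in $j$ and $k$ separate the distinct pairs of values $(\lambda_a,\lambda_b)$. By the linear independence in the Proposition, finitely many choices of $\phi$ and $\psi$ then separate the entries. Thus

$$\Theta=1+O(nh^\sigma+e^{-\gamma n/6}).\tag{17}$$

With $\hat\lambda=\operatorname{diag}(\lambda_a)$, equations (16) and (17) give

$$Z_n=\operatorname{tr}\big(\hat\lambda^{n_3}\Theta\hat\lambda^{n_2}\Theta\hat\lambda^{n_1}\Theta\big)+O(e^{-\gamma n/6})=\sum_a\lambda_a^n+O(nh^\sigma+e^{-\gamma n/6}).\tag{18}$$

**In terms of cycles.** Integrating out the $y_i$ shows that $Z_n$ is the total mass of a positive measure on closed chains with three jumps. The first points of the three blocks are integrated against Lebesgue measure, the letters against $\mu$, and each jump carries the weight $k_h*k_h$.

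Let $Z_n(K)$ be the mass of the $K$-regular chains. The map from the three first points to the three jumps has Jacobian $|\det H|$. By the area formula,

$$Z_n(K)=\int\prod_{i=1}^3(k_h*k_h)(\xi^{(i)})\,d\xi^{(i)}\ \ \mathsf E\sum_{K\text{-regular solutions}}\frac1{|\det H|}.$$

Let $T_n^*\le T_n$ be the contribution of the $K$-regular cycles. Use Lemma 1 once to remove the jumps, and once with $\kappa=0$ to insert them. With $\epsilon=CnK^2h$, this gives

$$\frac{Z_n(K/2)}{1+\epsilon}\le T_n^*\le T_n\le(1+\epsilon)Z_n.\tag{19}$$

It remains to bound the mass of the irregular chains. By Lemma 2(ii), which applies because $\delta\le\kappa/10$, such a chain has a window that is not $R$-tempered, where $R=\mathrm{const}\cdot K^{1/3}$. We cannot apply (9) directly, because closed chains are not generated forward.

The third block solves this difficulty. A window has length at most $n/4$, so it lies in two consecutive blocks, say the first and second, and contains at most one jump. By (16), the kernel of the remaining block satisfies

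$$\mathcal K_3(y_0,y_2)\le\bar k(y_0)=C\Big(\sum_aS_h|\nu_a|(y_0)+\mathbf 1_{\operatorname{dist}(y_0,X)\le h}\Big),\qquad\int\bar k\le C.$$

This bound does not depend on $y_2$. After substituting it, the first two blocks form an ordinary Markov chain started from $y_0$, to which (9) applies. Summing over the $n$ windows gives

$$Z_n-Z_n(K/2)\le Cn^2K^{-s/3}.\tag{20}$$

Combining (18)–(20) and using $\delta\le\eta/3$, we obtain

$$T_n=\sum_a\lambda_a^n+O(e^{-s\delta n/5}),\qquad T_n-T_n^*=O(e^{-s\delta n/5}).\tag{21}$$

## 7. N-sums and the continuous limit

Nothing above distinguishes atomic from continuous $\mu$. One further bound is needed, valid for every length $m$ and every $K\ge1$:

$$\mathsf E\sum_{\text{length }m,\ \|H^{-1}\|_0\le K}\frac1{|\det H|}\le C(mK^2)^d.\tag{22}$$

To prove it, insert one jump by Lemma 1 and integrate over the ball of jumps of radius $(C_0mK^2)^{-1}$. By the area formula, the integral is at most $C\operatorname{vol}U$. In particular every $T_n$ is finite, and an $N$-sum has finitely many admitted cycles of each length.

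**Proof of (a).** Substitute (21) in (6). The main term gives $\prod_a(1-\lambda_az)$. The remainder gives $g$, which converges for $|z|<e^{s\delta/5}$. Cauchy's estimate bounds the coefficients of $D$. ∎

**Proof of (c).** When $r=1$, taking $\phi=1$ in (12) shows that we may normalize $e_1=1$ and $\nu_1=\nu$. Adding a constant, assume $\Phi\ge0$.

Repeat (19) and (20) with the factor $\Phi(x_0)$ inserted. The point $x_0$ moves by $O(Kh)$, and it lies within $h$ of $y_0$. Thus $T_n[\Phi]$ differs by $O(e^{-s\delta n/5})$ from the integral defining $Z_n$ with $\Phi(y_0)$ inserted. By (16), that integral is $\int\Phi\,d\nu+O(h+e^{-\gamma n/6})$.

Since admission is invariant under rotation,

$$\partial_\beta D(z,0)=-D(z)\sum_nT_n[\Phi]z^n.$$

The factor $1-z$ in $D$ cancels the pole of the sum, so the right side is holomorphic for $|z|<e^{s\delta/5}$. At $z=1$ it equals $-e^{g(1)}\int\Phi\,d\nu$, while $\partial_zD(1,0)=-e^{g(1)}\ne0$. Cauchy's estimate bounds the truncation errors. ∎

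**Proof of (b).** Let $A=\max_iA_i<1$, and require also $\delta\le\log(1/A)/(6d+2)$. Again $K=e^{\delta n}$.

*Repeats are negligible.* Suppose an admitted cycle of length $n$ is the $q$-fold repeat, $q\ge2$, of a cycle of length $m=n/q$ with matrix $M$. Restricting to $m$-periodic vectors shows that the shorter cycle also satisfies $\|H^{-1}\|_0\le K$.

The diagonal block $G_{00}$ of the longer cycle is $(1-M^q)^{-1}$. So each eigenvalue $\Lambda$ of $M$ satisfies $|1-\Lambda^q|\ge1/K$. Treating $|\Lambda|\le2$ and $|\Lambda|>2$ separately gives $|1-\Lambda|\le3K|1-\Lambda^q|$.

The amplitude of the repeat is at most $A^{n/2}$ times that of the shorter cycle. By (22), all repeats together contribute to $T_n$ at most

$$Cn^{d+1}K^{3d}A^{n/2}=O(n^{d+1}e^{-\delta n}).$$

*The weight can be replaced by $1/|\Lambda_p|$.* We claim that, for large $n$, a $K$-regular cycle has no eigenvalue $\Lambda$ with $|\Lambda|=e^{tn}$ and $|t|\le\kappa/2$.

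Otherwise there is a nonzero sequence with $Y_i=J_iY_{i-1}$ and $Y_{i+n}=\Lambda Y_i$. Choose $i_0$ maximizing the periodic sequence $|Y_i|e^{-ti}$. Regard the $n$ terms starting at $i_1=i_0-\lfloor n/2\rfloor$ as a cyclic vector. Its image under $H$ vanishes except in row $i_1$, where it equals $Y_{i_1}-Y_{i_1+n}$. Therefore

$$|Y_{i_0}|\le Ke^{-\kappa\lfloor n/2\rfloor}\cdot2e^{\kappa\lceil n/2\rceil/2}|Y_{i_0}|,$$

which is impossible for large $n$ because $\delta\le\kappa/10$.

Hence $|\det(1-M)|=|\Lambda_p|\,(1+O(e^{-\kappa n/2}))$ for $K$-regular cycles. For every cycle, $|\det(1-M)|\le2^d|\Lambda_p|$. By (21), the admitted cycles that are not $K$-regular are therefore negligible with either weight.

A prime cycle of length $n$ has $n$ starting points, so

$$n\sum_{p\text{ admitted},\ n_p=n}t_p=\sum_a\lambda_a^n+O(e^{-s\delta n/5}).\tag{23}$$

*The product.* In $\log\zeta=\sum_p\sum_{q\ge1}t_p^qz^{qn_p}/q$, the terms with $q=1$ are described by (23). Since $t_p\le A^{n_p}$, the terms with $q\ge2$ converge absolutely for $|z|<A^{-1/2}$, a disc that contains $|z|\le e^{s\delta/5}$. Exponentiating proves (b). ∎

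## 8. Conclusion

Hyperbolicity on average is enough for the cycle expansion of a multiple PF operator to converge exponentially. The universal coefficients of [1] keep their form, and the zeros on the unit circle are the inverse leading resonances of $L$. The example of Section 3 shows that some cutoff is necessary.

If (3) holds for every word, rather than on average, then all chains are tempered with a fixed $R$ (for small $\kappa$), and all long cycles are admitted. In that case $D$ is the usual determinant times the exponential of a polynomial.

The result has limits. The disc is only slightly larger than the unit disc, its radius is not explicit, and resonances inside the unit circle are not recovered. In the uniformly hyperbolic case, [3,4] give much larger discs. Repellers, position-dependent amplitudes and zero Lyapunov exponents are not treated.
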